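\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\sotlim}{\text{\rm SOT-}\lim}

\begin{document}

\title[Averaging and lifting for positive linear maps]
{Averaging and lifting for positive linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Popescu's description of the positive
solutions of the operator inequality $\varphi(X)\leq X$, where $\varphi$ is a
$w^*$-continuous completely positive linear map on $B(\cH)$ with
$\varphi(I)\leq I$. The essential step is to lift a solution to the isometric
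dilation without increasing its norm. This was originally done by means of the
noncommutative commutant lifting theorem. We show that it suffices to take
arithmetic means in the set of all positive liftings of the same norm. The
argument uses nothing about the structure of the dilation, and it applies to
maps which are only positive.
\end{abstract}

\maketitle

\section{Introduction}\label{INTR}

Let $\cH$ be a complex Hilbert space, and let
$$
\varphi_T(X):=\sum_{i=1}^n T_iXT_i^*,\quad X\in B(\cH)
\qquad (n\in\NN \text{ or } n=\infty),
$$
be a $w^*$-continuous completely positive linear map with $\varphi_T(I)\leq I$.
We denote by $[V_1,\ldots,V_n]$ the minimal isometric dilation of
$[T_1,\ldots,T_n]$ (see \cite{Fr}, \cite{Bu}, \cite{Po-isometric}), which acts
on a Hilbert space $\cK\supseteq\cH$, and by $\varphi_V$ the corresponding map
on $B(\cK)$. The main structure theorem of Popescu's paper
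\cite[Theorem 3.8]{Po} asserts that a positive operator $A$ satisfies
$\varphi_T(A)\leq A$ exactly when it is the compression to $\cH$ of an operator
$A_1+A_2$ {\it of the same norm}, where
\begin{enumerate}
\item[(i)] $A_1$ is the strong limit of $\varphi_V^k(B)$, for some $B$
commuting with all $V_i$ and $V_i^*$;
\item[(ii)] $A_2=K^*K$, where $K^*$ intertwines a multiple of the left creation
operators with $V_1,\ldots,V_n$.
\end{enumerate}
For $n=1$, this line of work goes back to R.G.~Douglas \cite{Do}. The
factorization in (ii) was later extended to $W^*$-correspondences by Muhly and
Solel \cite{MS}.

The difficulty lies in finding $D\geq 0$ on $\cK$ such that
\begin{equation}\label{goal}
\varphi_V(D)\leq D,\qquad P_\cH D|\cH=A,\qquad \|D\|=\|A\|.
\end{equation}
In \cite[Theorems 3.4 and 3.5]{Po}, one constructs a second row contraction
which is intertwined with $[T_1,\ldots,T_n]$ by $A^{1/2}$, dilates it as well,
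and applies the noncommutative commutant lifting theorem of
\cite{Po-isometric}. When $\varphi_T(A)=A$, there are other ways (see
\cite{BJKW} and \cite[Proposition 3.12]{Po}). The simplest, and the closest to
ours, is that of Prunaru \cite{Pr}, who averages the orbit of $A\oplus 0$ under
$\varphi_V$. For a solution of the inequality, however, this recovers only the
fixed part $\lim_k\varphi_T^k(A)$ of $A$. We do not know of an earlier proof of
\eqref{goal} for the inequality which avoids commutant lifting.

Our observation is that, at each step of the orbit, the lost part
$A-\varphi_T(A)$ can be put back without exceeding the norm of $A$. The
arithmetic means of the corrected orbit then cluster at a solution of
\eqref{goal}. Thus the second row contraction, its dilation, and the commutant
lifting theorem all disappear. What remains uses only square roots, monotone
convergence, and the $w^*$-compactness of the unit ball.

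In Section \ref{Poisson}, we prove the one computation with Poisson kernels that
we need (see Lemma \ref{kernel}). It also gives, in a few lines, the
other principal result of \cite{Po}, namely the existence of the Poisson
transform (see Theorem \ref{poisson}). The ideas of that section are Popescu's
(\cite{Po-poisson}, \cite{Po}), and we have only shortened the presentation.

Section \ref{Lifting} contains the new argument (see Theorem \ref{lift}) and is
independent of Section \ref{Poisson}. Its two ingredients are classical: the
factorization argument of Douglas \cite{Do-fact}, and averaging as in the
Markov-Kakutani theorem. We should mention that Treil and Volberg \cite{TV}
obtained commutant lifting results from a fixed point principle for set-valued
maps. Our proof is related in spirit, but it needs no fixed point theorem.

In Section \ref{Structure}, we deduce \cite[Theorem 3.8]{Po} in full (see
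Theorem \ref{main}). Results of \cite{Po} are numbered as in the arXiv version,
and none of them is assumed.

\section{Poisson kernels associated with completely positive maps}
\label{Poisson}

In this section we show that a positive solution of $\varphi(X)\leq X$ is the
sum of a fixed point and an operator which factors through the Fock space. The
condition $\varphi(I)\leq I$ is not needed here.

Let $\varphi$ be a $w^*$-continuous positive linear map on $B(\cH)$, and let
$D\geq0$ satisfy $\varphi(D)\leq D$. The positive operators $\varphi^k(D)$
decrease, so they converge, strongly and in the $w^*$-topology, to an operator
$\varphi^\infty(D)\geq 0$. By continuity, $\varphi^\infty(D)$ is fixed by
$\varphi$. The solution $D$ is called {\it pure} if $\varphi^\infty(D)=0$. The
{\it canonical decomposition} of $D$ is its expression as the sum of a
selfadjoint fixed point and a pure solution. Applying $\varphi^k$ to such a sum
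and letting $k\to\infty$, we see that the summands must be $\varphi^\infty(D)$
and $D-\varphi^\infty(D)$.

We write $\FF_n^+$ for the set of words in the letters $g_1,\ldots,g_n$,
including the empty word, and $|\alpha|$ for the length of a word $\alpha$. If
$\alpha=g_{i_1}\cdots g_{i_k}$, then $A_\alpha$ stands for
$A_{i_1}\cdots A_{i_k}$; the empty product is $I$. The full Fock space
$F^2(H_n)$ has the orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, on which
the left creation operators act by $S_ie_\alpha:=e_{g_i\alpha}$.

\begin{lemma}\label{kernel}
Let $\varphi(X)=\sum_{i=1}^nA_iXA_i^*$ be a $w^*$-continuous completely positive
linear map on $B(\cH)$.
\begin{enumerate}
\item[(i)] If $D\geq0$ and $\varphi(D)\leq D$, then the Poisson kernel
$$
Kh:=\sum_{\alpha\in\FF_n^+}e_\alpha\otimes[D-\varphi(D)]^{1/2}A_\alpha^*h,
\quad h\in\cH,
$$
is a bounded operator from $\cH$ to $F^2(H_n)\otimes\cH$ such that
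$K^*K=D-\varphi^\infty(D)$ and
\begin{equation}\label{int}
KA_i^*=(S_i^*\otimes I)K,\quad i=1,\ldots,n.
\end{equation}
\item[(ii)] If $\cD$ is a Hilbert space and $K:\cH\to F^2(H_n)\otimes\cD$ is any
bounded operator satisfying \eqref{int}, then $K^*K$ is a pure solution of
$\varphi(X)\leq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\Delta:=[D-\varphi(D)]^{1/2}$. We have the telescoping sum
$$
\sum_{|\alpha|<k}\|\Delta A_\alpha^*h\|^2
=\sum_{j<k}\langle\varphi^j(D-\varphi(D))h,h\rangle
=\langle(D-\varphi^k(D))h,h\rangle .
$$
Letting $k\to\infty$, we find that $K$ is bounded and
$K^*K=D-\varphi^\infty(D)$. Relation \eqref{int} holds because
$A_{g_i\alpha}^*=A_\alpha^*A_i^*$. This proves (i).

For (ii), notice that \eqref{int} gives
$\varphi^k(K^*K)=K^*(Q_k\otimes I)K$, where
$Q_k:=\sum_{|\alpha|=k}S_\alpha S_\alpha^*$ is the projection onto the closed
span of $\{e_\beta:|\beta|\geq k\}$. These projections decrease strongly from
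$Q_0=I$ to $0$.
\end{proof}

The next result is \cite[Theorem 2.1]{Po}. It is not used in the later sections.

\begin{theorem}\label{poisson}
Let $\varphi$ and $D$ be as in Lemma $\ref{kernel}$\,{\rm(i)}. For $0<r<1$, let
$K_r$ be the Poisson kernel associated with $rA_1,\ldots,rA_n$ and $D$. Then
$$
P_{\varphi,D}(f):=\lim_{r\to1}K_r^*(f\otimes I)K_r
$$
exists in norm for every $f\in C^*(S_1,\ldots,S_n)$. The linear map
$P_{\varphi,D}$ is completely positive, $\|P_{\varphi,D}\|_{cb}\leq\|D\|$, and
$P_{\varphi,D}(S_\alpha S_\beta^*)=A_\alpha DA_\beta^*$ for all
$\alpha,\beta\in\FF_n^+$. In particular, $P_{\varphi,D}(I)=D$.
\end{theorem}

\begin{proof}
Since $(r^2\varphi)^k(D)\leq r^{2k}D$, Lemma \ref{kernel} gives $K_r^*K_r=D$.
Hence the completely positive maps $P_r(f):=K_r^*(f\otimes I)K_r$ satisfy
$\|P_r\|_{cb}\leq\|D\|$. By \eqref{int}, we have
$P_r(S_\alpha S_\beta^*)=r^{|\alpha|+|\beta|}A_\alpha DA_\beta^*$. The span of
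the operators $S_\alpha S_\beta^*$ is dense in $C^*(S_1,\ldots,S_n)$, because
$S_i^*S_j=\delta_{ij}I$. A bounded family of linear maps which converges on a
dense subspace converges everywhere, and complete positivity and the bound pass
to the limit.
\end{proof}

\section{A lifting theorem for positive maps on $B(\cH)$}\label{Lifting}

In this section we solve the lifting problem \eqref{goal}. Let
$\cH\subseteq\cK$ be Hilbert spaces, and denote the compression map by
$$
E:B(\cK)\to B(\cH),\qquad E(Y):=P_\cH Y|\cH.
$$
We need the standard fact that $E$ maps order intervals onto order intervals.

\begin{lemma}\label{interval}
If $W\in B(\cK)$ is positive and $C\in B(\cH)$ satisfies $0\leq C\leq E(W)$,
then there is $Z\in B(\cK)$ with $0\leq Z\leq W$ and $E(Z)=C$.
\end{lemma}

\begin{proof}
We have $\|C^{1/2}h\|\leq\|W^{1/2}h\|$ for $h\in\cH$. Therefore, there is a
contraction $G:\cK\to\cH$ such that $GW^{1/2}h=C^{1/2}h$ for $h\in\cH$, and
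$G=0$ on $(W^{1/2}\cH)^\perp$. Set $Z:=W^{1/2}G^*GW^{1/2}$. Then
$0\leq Z\leq W$ and $\langle Zh,h\rangle=\langle Ch,h\rangle$ for $h\in\cH$.
\end{proof}

We come now to the heart of the paper.

\begin{theorem}\label{lift}
Let $\varphi$ and $\psi$ be $w^*$-continuous positive linear maps on $B(\cH)$
and $B(\cK)$, respectively, such that $\psi(I)\leq I$ and
$E\circ\psi=\varphi\circ E$. If $A\in B(\cH)$ is positive and
$\varphi(A)\leq A$, then there is a positive operator $D\in B(\cK)$ with
$$
\psi(D)\leq D,\qquad E(D)=A,\qquad \|D\|=\|A\|.
$$
\end{theorem}

\begin{proof}
Let $c:=\|A\|$. The set
$$
\Omega:=\{Y\in B(\cK):\ 0\leq Y\leq cI \text{ and } E(Y)=A\}
$$
is convex and $w^*$-compact. It contains $A\oplus0$, and all its elements have
norm $c$.

We claim that for each $Y\in\Omega$ there is $Y'\in\Omega$ with
$\psi(Y)\leq Y'$. Indeed, the operator $W:=cI-\psi(Y)$ is positive, and
$$
0\leq A-\varphi(A)\leq cI-\varphi(A)=E(W).
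$$
By Lemma \ref{interval}, we have $A-\varphi(A)=E(Z)$ for some $0\leq Z\leq W$.
Then $Y':=\psi(Y)+Z$ satisfies $0\leq\psi(Y)\leq Y'\leq cI$ and $E(Y')=A$, as
claimed.

Hence there is a sequence $Y_1,Y_2,\ldots$ in $\Omega$ with
$\psi(Y_k)\leq Y_{k+1}$. The means $D_k:=\frac1k(Y_1+\cdots+Y_k)$ belong to
$\Omega$, and
$$
\psi(D_k)\leq\frac{Y_2+\cdots+Y_{k+1}}{k}\leq D_k+\frac ck\,I.
$$
Since $\psi$ is $w^*$-continuous and the positive cone is $w^*$-closed, any
$w^*$-cluster point $D\in\Omega$ of $\{D_k\}$ satisfies $\psi(D)\leq D$.
\end{proof}

\begin{remark}\rm
The same proof works with any $U\geq 0$ in place of $cI$, provided that
$\psi(U)\leq U$ and $A\leq E(U)$. In this case $Y_1$ is supplied by Lemma
\ref{interval}, and the condition $\psi(I)\leq I$ is not needed. We obtain $D$
with $0\leq D\leq U$, $\psi(D)\leq D$, and $E(D)=A$.
\end{remark}

\section{Structure of the positive solutions of $\varphi_T(X)\leq X$}
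\label{Structure}

We now combine Lemma \ref{kernel} and Theorem \ref{lift} to describe all the
positive solutions. Let $\varphi_T$ be as in Section \ref{INTR}, and let
$\varphi_V(Y):=\sum_{i=1}^nV_iYV_i^*$, $Y\in B(\cK)$. Of the properties which
define the minimal isometric dilation, we use only
\begin{equation}\label{dil}
V_i^*V_j=\delta_{ij}I\quad\text{and}\quad V_i^*|\cH=T_i^*,
\qquad i,j=1,\ldots,n.
\end{equation}
The first relation shows that $\varphi_V$ is a well-defined $w^*$-continuous
completely positive map with $\varphi_V(I)\leq I$. By the second,
$\langle\varphi_V(Y)h,h\rangle=\sum_i\langle E(Y)T_i^*h,T_i^*h\rangle$ for
$h\in\cH$, that is,
\begin{equation}\label{comp}
E\circ\varphi_V=\varphi_T\circ E.
\end{equation}

\begin{theorem}\label{main} {\rm(\cite[Theorem 3.8]{Po})}
A positive operator $A\in B(\cH)$ satisfies $\varphi_T(A)\leq A$ if and only if
one can find
\begin{enumerate}
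\item[(i)] $B\in B(\cK)$ commuting with $V_i$ and $V_i^*$, $i=1,\ldots,n$;
\item[(ii)] a Hilbert space $\cD$ and a bounded operator
$K:\cK\to F^2(H_n)\otimes\cD$ with $V_iK^*=K^*(S_i\otimes I_\cD)$,
$i=1,\ldots,n$,
\end{enumerate}
for which the operators $A_1:=\sotlim_{k\to\infty}\varphi_V^k(B)$ and
$A_2:=K^*K$ satisfy
\begin{equation}\label{sol}
A=P_\cH A_1|\cH+P_\cH A_2|\cH,\qquad \|A\|=\|A_1+A_2\|.
\end{equation}
For any such $B$ and $K$, the sum in \eqref{sol} is the canonical decomposition
of $A$ with respect to $\varphi_T$. Moreover, one can take $B=A_1\geq0$.
\end{theorem}

\begin{proof}
Assume that $\varphi_T(A)\leq A$. Due to \eqref{comp} and Theorem \ref{lift},
there is $D\geq0$ with $\varphi_V(D)\leq D$, $E(D)=A$, and $\|D\|=\|A\|$.
Lemma \ref{kernel}\,(i), applied to $\varphi_V$ and $D$, gives $D=B+K^*K$, where
$B:=\varphi_V^\infty(D)\geq0$ and $K$ satisfies (ii) with $\cD:=\cK$. Since
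$\varphi_V(B)=B$, we have $A_1=B$, and \eqref{sol} follows. By \eqref{dil},
$$
BV_j=\sum_{i=1}^nV_iBV_i^*V_j=V_jB.
$$
Taking adjoints, we get $V_j^*B=BV_j^*$, so (i) holds.

Conversely, let $B$ and $K$ satisfy (i), (ii), and \eqref{sol}. By (i), we have
$\varphi_V(BY)=B\varphi_V(Y)$ for all $Y\in B(\cK)$. Hence the limit $A_1$
exists, equals $B\varphi_V^\infty(I)$, and is fixed by $\varphi_V$. By Lemma
\ref{kernel}\,(ii), $A_2$ is a pure solution of $\varphi_V(Y)\leq Y$. Now
\eqref{comp} shows that $E(A_2)$ is a pure solution of $\varphi_T(X)\leq X$, and
that the selfadjoint operator $E(A_1)=A-E(A_2)$ is fixed by $\varphi_T$.
Therefore $\varphi_T(A)\leq A$, and $A=E(A_1)+E(A_2)$ is the canonical
decomposition.
\end{proof}

The remaining assertions of the lifting theorem \cite[Theorem 3.5]{Po} follow at
once.

\begin{corollary}
A positive operator $A\in B(\cH)$ is a fixed point of $\varphi_T$ (resp.\ a pure
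solution of $\varphi_T(X)\leq X$) if and only if it is the compression of a
positive fixed point of $\varphi_V$ (resp.\ a pure solution of
$\varphi_V(Y)\leq Y$) having the same norm.
\end{corollary}

\begin{proof}
Sufficiency is clear from \eqref{comp}. For necessity, apply Theorem \ref{main}
with $A_1\geq0$. By the uniqueness of the canonical decomposition, $A=E(A_j)$,
where $j=1$ in the first case and $j=2$ in the second. Finally,
$\|A\|\leq\|A_j\|\leq\|A_1+A_2\|=\|A\|$.
\end{proof}

\end{document}
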